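\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Comm}{Comm}

\begin{document}

\title{Trace gaps in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the four-dimensional analog of Sarnak's positive trace gap conjecture: the traces of a lattice in $\Spin(4,1)$ are uniformly separated if and only if the lattice is arithmetic and its traces lie in its adjoint trace field. For every other lattice, the differences of traces are dense in the real line. The same holds in each higher dimension, provided that the quotient has a cusp or a closed geodesic of trivial holonomy. This includes the reflection groups and the hybrid lattices.
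\end{abstract}

\maketitle

\section{Introduction and Main Results}

We show that the spacing of traces detects the arithmeticity of hyperbolic manifolds beyond dimension three. For surfaces this is the positive trace gap conjecture, attributed to Sarnak. N.~Bogachev \cite{Bo} recently proved it, along with its analog in dimension three. He points out that his argument does not immediately extend to $\HH^n$ with $n>3$, because it rests on the Cayley--Hamilton theorem in degree two.

The trace of a Fuchsian or Kleinian element is computed in $\SL_2(\R)=\Spin(2,1)$ or in $\SL_2(\C)=\Spin(3,1)$. Accordingly, we let $G=\Spin(n,1)$ be the connected spin double cover of $\SO_0(n,1)$, and we use the character $t$ of the spin representation, normalized by $t(1)=2$. If $\gamma\in G$ lies over the matrix $\bar\gamma$, then
\[
t(\gamma)^2=2^{1-n}\det(I+\bar\gamma)\,.
\]
For a loxodromic element of translation length $\ell$ and rotation angles $\theta_j$,
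\[
t(\gamma)=\pm\,2\cosh(\ell/2)\,\prod_j\cos(\theta_j/2)\,.
\]
This is the usual trace when $n=2$, and its real part when $n=3$. When $n=4$, the group $G$ is the group $\mathrm{Sp}(1,1)$ of $2\times2$ quaternionic matrices, and $t$ is the real part of the sum of the diagonal entries.

Throughout, $n\ge4$ and $\Gamma$ is a lattice in $G$ that contains $-1$. Thus $\Gamma$ is the full preimage of the group of an orientable hyperbolic $n$-orbifold of finite volume. Its \emph{trace set} is
\[
T(\Gamma)=\{\,t(\gamma)\;\vert\;\gamma\in\Gamma\,\}=-T(\Gamma)\,.
\]
We say that $\Gamma$ has a \emph{trace gap} if the distances between distinct elements of $T(\Gamma)$ are bounded below by a positive constant. A \emph{pure translation} is a loxodromic element whose rotational part is trivial. Our results hold under the following hypothesis.
\begin{equation}\tag{H}\label{eq:H}
n=4,\ \text{ or $\Gamma$ is non-uniform, or $\Gamma$ contains a pure translation.}
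\end{equation}

\begin{Thm}\label{t:dense}
Suppose that $\Gamma$ satisfies \eqref{eq:H} and is not arithmetic. Then there is $c\in\Gamma$ such that
\[
\{\,t(\gamma c)+t(\gamma)\;\vert\;\gamma\in\Gamma\,\}
\]
is dense in $\R$. In particular, $T(\Gamma)-T(\Gamma)$ is dense.
\end{Thm}

Arithmeticity alone does not give a gap, even for surfaces; see \cite{Bo}. Recall that the \emph{adjoint trace field} of $\Gamma$ is the field $k$ generated by the numbers $\tr\Ad\gamma$. For a Fuchsian group, the first condition below says that the group is derived from a quaternion algebra.

\begin{Thm}\label{t:gap}
Suppose that $\Gamma$ satisfies \eqref{eq:H}, and let $k$ be its adjoint trace field. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is arithmetic and $T(\Gamma)\subset k$;
\item $\Gamma$ has a trace gap;
\item $T(\Gamma)-T(\Gamma)$ is not dense in $\R$.
\end{enumerate}
When they hold, distinct traces differ by at least $2^{\,2-(n+1)D}$, where $D=[k:\Q]$.
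\end{Thm}

In dimension four, this gives a criterion for arithmeticity with no side condition. Let $\Gamma^{(2)}$ be the subgroup, of finite index, generated by $-1$ and the squares of elements of $\Gamma$.

\begin{Cor}\label{c:four}
A lattice $\Gamma\subset\Spin(4,1)$ is arithmetic if and only if $\Gamma^{(2)}$ has a trace gap.
\end{Cor}

Hypothesis \eqref{eq:H} depends only on the commensurability class, and the standard constructions of non-arithmetic lattices satisfy it in every dimension. A lattice of isometries that contains a reflection has two ultraparallel mirrors, and the product of the two reflections is a pure translation. The hybrids of \cite{GPS} and \cite{BT} contain a totally geodesic hypersurface defined by a quadratic form, and units of binary subforms give pure translations. We do not settle the case of a uniform lattice of dimension $n\ge5$ without pure translations. Nor do we treat the trace of the $(n+1)\times(n+1)$ matrix $\bar\gamma$.

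\subsection{Related work}
Luo and Sarnak \cite{LS} observed that the traces of an arithmetic Fuchsian group cannot cluster, because their Galois conjugates are bounded. Three converses were proposed: that a trace gap, bounded clustering \cite{Sa}, or merely linear growth of the trace set \cite{Sch} forces arithmeticity; see \cite{GL}. For non-uniform lattices in dimensions two and three, the first two were established by Geninska and Leuzinger \cite{GL} and by Hao \cite{H}. Bogachev \cite{Bo} proved the gap conjecture for all lattices in $\SL_2(\R)$ and $\SL_2(\C)$, with an analog for $\SL_d(\R)$. He also reports proposed solutions, obtained with Kolpakov, of the conjectures of Sarnak and Schmutz. Only the gap is considered here.

We use the central idea of \cite{Bo}. For $c\in\SL_2$, the matrix $1+c$ is a scalar multiple of a square root $r$ of $c$. Hence $\tr(\gamma c)+\tr\gamma$ is a fixed multiple of $\tr(\gamma r)$, and by Ratner's theorem these numbers are dense unless $r$ commensurates the lattice. In higher dimensions $1+c$ is in general not a multiple of any element of $G$. What is new here is a way to do without this. If $c$ rotates at most one plane, then the element $1+c$ of the Clifford algebra still normalizes a copy of $\SL_2(\C)$ in $G$, and we apply Ratner's theorem to that subgroup. The price is that there can be intermediate orbit closures. These come from totally geodesic subspaces, and we avoid them by means of the finiteness theorem of Bader, Fisher, Miller and Stover \cite{BFMS}.

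\subsection{Outline}
Section~\ref{s:back} collects the results that we quote. In Section~\ref{s:roots} we show that, for suitable $c$, either the sums $t(\gamma c)+t(\gamma)$ are dense or the commensurator moves the axis of $c$ by half a period. In Section~\ref{s:nonarith} we find elements for which the second alternative fails, and prove Theorem~\ref{t:dense}. Arithmetic lattices are treated in Section~\ref{s:arith}, where we prove Theorem~\ref{t:gap} and Corollary~\ref{c:four}.

\section{Background}\label{s:back}

\subsection{Clifford algebras and the trace}\label{ss:cliff}
For this material see \cite[Chapter I]{LM}. Let $V$ be a real vector space with a quadratic form $q$ of signature $(n,1)$. We view $\HH^n$ as a sheet of the hyperboloid $q=-1$, and its boundary points as null lines. A subspace $W\subset V$ is \emph{Lorentzian} if it meets $\HH^n$; we then write $\HH^W=W\cap\HH^n$.

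Let $C^+$ be the even Clifford algebra of $q$. It has dimension $2^n$, and $G$ is a subgroup of its group of units. An orthogonal basis of $V$ gives a basis of $C^+$, consisting of the products $e_I$ of evenly many distinct basis vectors. For $x\in C^+$, let $t(x)$ be twice the coefficient of $1$ in $x$. Then
\begin{equation}\label{eq:reg}
2^{n-1}\,t(x)=\text{the trace of left multiplication by $x$ on $C^+$.}
\end{equation}
Thus $t$ is linear, does not depend on the basis, and satisfies $t(xy)=t(yx)$. In a suitable orthonormal basis, a loxodromic element of $G$ has the form
\[
\pm\big(\cosh\tfrac{\ell}{2}+\sinh\tfrac{\ell}{2}\;e_0e_1\big)\prod_{j\ge1}\big(\cos\tfrac{\theta_j}{2}+\sin\tfrac{\theta_j}{2}\;e_{2j}e_{2j+1}\big)\,,
\]
which gives the formulas of the introduction.

Let $W$ be Lorentzian, of dimension at least three. We write $G_W$ for the group of those elements of $G$ that fix $W^\perp$ pointwise. It is the connected spin group of $W$, and lies in the subalgebra $C^+(W)\subset C^+$. Put $\F=\R$ if $\dim W=3$, and $\F=\C$ if $\dim W=4$. In these two cases there are identifications
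\begin{equation}\label{eq:ident}
C^+(W)=M_2(\F),\qquad G_W=\SL_2(\F),\qquad t\vert_{C^+(W)}=\re\tr\,.
\end{equation}
When $\F=\C$, the complex scalars commute with $G_W$, but not with all of $G$.

Take an orthogonal basis of $V$ that extends one of $W$, and discard each $e_I$ having a factor in $W^\perp$. This defines a projection $\pi:C^+\to C^+(W)$ with
\begin{equation}\label{eq:proj}
t(yx)=t(y\,\pi(x))\qquad\text{for all } y\in C^+(W),\ x\in C^+.
\end{equation}

The Lie algebra $\mathfrak g=\mathfrak{so}(V)=\Lambda^2V$ of $G$ is absolutely simple, since $n\ge4$. Each of its automorphisms is induced by an isometry of $\HH^n$.

\subsection{Arithmetic lattices}\label{ss:arith}
See \cite{Mo} and \cite{V}. Suppose that $\Gamma$ is arithmetic. Then its adjoint trace field $k\subset\R$ is a totally real number field, which depends only on the commensurability class. There is an adjoint $k$-group $\mathbf G$ such that:
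\begin{itemize}
\item $\mathbf G(\R)^0=\Ad G$, and $\mathbf G$ is compact at every other real place of $k$;
\item $\Ad\Gamma$ is contained in $\mathbf G(k)$ and is commensurable with $\mathbf G(\mathcal O_k)$.
\end{itemize}
If $n$ is even, then $(V,q)$ has a $k$-form for which $\mathbf G=\SO(q)$; see \cite[\S6.4]{Mo}. By the theorem of Borel and Harish-Chandra \cite{BH}, if $\mathbf H$ is a semisimple $k$-subgroup of $\mathbf G$, then $\mathbf H(\mathcal O_k)$ is a lattice in $\mathbf H(\R)$.

Let $\Comm(\Gamma)$ be the group of all isometries of $\HH^n$ that commensurate the image of $\Gamma$. Margulis \cite[Chapter IX]{Ma} showed that $\Comm(\Gamma)$ is discrete when $\Gamma$ is not arithmetic.

\subsection{Orbit closures; totally geodesic subspaces}

\begin{Thm}[Ratner \cite{R}]\label{t:ratner}
Let $\Delta$ be a lattice in a connected Lie group, and let $S$ be a connected subgroup generated by $\Ad$-unipotent one-parameter subgroups. Then the closure of $\Delta S$ is $\Delta L$, where $L$ is a closed connected subgroup that contains $S$ and in which $\Delta\cap L$ is a lattice.
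\end{Thm}

\begin{Def}
A Lorentzian subspace $U\neq V$ of dimension at least three is \emph{closed} if its stabilizer in $\Gamma$ acts on $\HH^U$ with finite covolume. A subspace of $V$ is \emph{generic} if no closed subspace contains it. We let $\mathcal U$ be the family of maximal closed subspaces.
\end{Def}

\begin{Thm}[Bader--Fisher--Miller--Stover \cite{BFMS}]\label{t:bfms}
If $\Gamma$ is not arithmetic, then $\mathcal U$ consists of finitely many $\Gamma$-orbits.
\end{Thm}

A totally geodesic subspace of finite volume is properly immersed. Hence, for non-arithmetic $\Gamma$, the family $\mathcal U$ is \emph{locally finite}: each ball of $\HH^n$ meets $\HH^U$ for only finitely many $U\in\mathcal U$.

\subsection{Lattices in $\SL_2$}\label{ss:sl2}
Let $\Delta$ be a lattice in $\SL_2(\F)$, where $\F$ is $\R$ or $\C$. Its \emph{invariant trace field} $K$ is generated by the numbers $(\tr x)^2$ with $x\in\Delta$. The $K$-span $B$ of $\Delta^{(2)}$ is a quaternion algebra over $K$, with $B\otimes_K\F=M_2(\F)$. Both $K$ and $B$ are unchanged upon passing to a subgroup of finite index; see \cite[Chapter 3]{MR}. The next lemma is contained in \cite[\S\S2.3, 3.2]{Bo}.

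\begin{Lem}\label{l:sl2}
If $A\in\GL_2(\F)$ is not a scalar multiple of an element of $B$, then $\{\tr(yA)\,\vert\,y\in\Delta\}$ is dense in $\F$.
\end{Lem}

\begin{proof}
A matrix that commensurates $\Delta$ normalizes $B$, and so is a scalar multiple of an element of $B$ by the Skolem--Noether theorem. Thus $\Delta$ and $A\Delta A^{-1}$ are not commensurable. It is a consequence of Theorem~\ref{t:ratner} that their product is then dense in $\SL_2(\F)$; see \cite[Corollary 20.2.6]{Mo}. Therefore $\tr(\Delta A)=\tr(\Delta A\Delta)$ is dense in $\tr(\SL_2(\F)A)=\F$.
\end{proof}

\section{Square roots and the commensurator}\label{s:roots}

We first list the possible intermediate subalgebras. The following is well known.

\begin{Lem}\label{l:subalg}
Let $W$ be Lorentzian of dimension four, and let $\mathfrak l$ be a subalgebra of $\mathfrak g$ containing $\mathfrak{so}(W)$. Then there is a subspace $U\supset W$ such that
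\[
\mathfrak{so}(U)\subset\mathfrak l\subset\mathfrak{so}(U)\oplus\mathfrak{so}(U^\perp)\,.
\]
\end{Lem}

\begin{proof}
The decomposition
\[
\mathfrak g=\Lambda^2W\oplus(W\wedge W^\perp)\oplus\Lambda^2W^\perp
\]
is the isotypic decomposition under $\mathfrak{so}(W)$, the three types being the adjoint, the standard and the trivial module. The standard module is absolutely irreducible. Hence $\mathfrak l=\Lambda^2W\oplus(W\wedge E)\oplus\mathfrak m$ for some subspaces $E\subset W^\perp$ and $\mathfrak m\subset\Lambda^2W^\perp$. Set $U=W\oplus E$. Since $[w\wedge e,\,w\wedge e']$ is a non-zero multiple of $q(w)\,e\wedge e'$, we have $\Lambda^2E\subset\mathfrak m$, and so $\mathfrak{so}(U)\subset\mathfrak l$. Since $[\mathfrak m,W\wedge E]=W\wedge\mathfrak m(E)$ lies in $\mathfrak l$, the algebra $\mathfrak m$ preserves $E$. Thus $\mathfrak l$ preserves $U$.
\end{proof}

\begin{Def}
An isometry \emph{halves} a loxodromic element $c$ if it translates the axis of $c$ along itself, in the same direction as $c$ and by half the distance.
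\end{Def}

The following is the main step.

\begin{Prop}\label{p:dichotomy}
Let $W$ be a generic Lorentzian subspace of dimension four, and let $c\in\Gamma\cap G_W$ be loxodromic. Then either
\[
Z_c=\{\,t(\gamma c)+t(\gamma)\;\vert\;\gamma\in\Gamma\,\}
\]
is dense in $\R$, or some element of $\Comm(\Gamma)$ halves $c$.
\end{Prop}

\begin{proof}
We use the identifications \eqref{eq:ident}. Since $c$ is loxodromic, $\det(1+c)=2+\tr c$ is not zero. Choose $\mu\in\C$ with $\mu^2=2+\tr c$, and set $r=(1+c)/\mu$. Then $r\in G_W$, and the Cayley--Hamilton theorem gives $r^2=c$. In particular, $r$ halves $c$.

Define a continuous function on $G\times G$, and a subgroup, by
\[
f(x,y)=t\big(x\,(1+c)\,y^{-1}\big),\qquad S=\{\,(h,\,r^{-1}hr)\;\vert\;h\in G_W\,\}\,.
\]
As $\mu$ commutes with $G_W$, for $h\in G_W$ we have
\[
h\,(1+c)\,(r^{-1}hr)^{-1}=h\,\mu\,h^{-1}\,r=1+c\,.
\]
Hence $f$ is invariant under right multiplication by $S$. Moreover $f(x,y)=t(y^{-1}x)+t(y^{-1}xc)$, so that $f(\Gamma\times\Gamma)=Z_c$.

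The group $S\cong\SL_2(\C)$ is generated by unipotent one-parameter subgroups. By Theorem~\ref{t:ratner}, the closure of $(\Gamma\times\Gamma)S$ is $(\Gamma\times\Gamma)L$, where $L\supset S$ is closed and connected, and $\Lambda=L\cap(\Gamma\times\Gamma)$ is a lattice in $L$. By continuity,
\begin{equation}\label{eq:fL}
f(L)\subset\overline{Z_c}\,.
\end{equation}

We claim that both projections $p_i:L\to G$ are onto. The Lie algebra of $p_i(L)$ contains $\mathfrak{so}(W)$; let $U$ be the subspace given for it by Lemma~\ref{l:subalg}. Then $G_U\subset p_i(L)\subset N$, where $N=G_U\cdot\Spin(U^\perp)$. The map
\[
\Lambda\backslash L\longrightarrow(\Gamma\cap N)\backslash N
\]
induced by $p_i$ carries the invariant probability measure to a $G_U$-invariant one. Averaging over the compact group $\Spin(U^\perp)$, which commutes with $G_U$, we obtain an $N$-invariant probability measure. Thus $\Gamma\cap N$ is a lattice in $N$. Since $N$ acts transitively on $\HH^U$ with compact stabilizers, $U$ is closed or equals $V$. As $W$ is generic, $U=V$, and the claim holds.

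Because $\mathfrak g$ is simple, a subalgebra of $\mathfrak g\oplus\mathfrak g$ that projects onto both factors is either the whole algebra or the graph of an automorphism. In the first case $L=G\times G$. Then $f(L)$ contains the numbers
\[
f(h,1)=\re\big(\mu\,\tr(hr)\big),\qquad h\in\SL_2(\C),
\]
which fill out $\R$. By \eqref{eq:fL}, the set $Z_c$ is dense.

In the second case there is an isometry $g$ of $\HH^n$ such that $\bar y=g\,\bar x\,g^{-1}$ for all $(x,y)\in L$. Pushing the measure forward once more, we see that each $p_i(\Lambda)$ has finite covolume in $G$, and hence finite index in $\Gamma$. Since $g$ conjugates the image of $p_1(\Lambda)$ to that of $p_2(\Lambda)$, it belongs to $\Comm(\Gamma)$. From $S\subset L$ we find that $\bar r g$ commutes with the image of $G_W$. It therefore fixes the attracting point of every loxodromic element of $G_W$, and so fixes $\HH^W$ pointwise. Thus $g^{-1}$ agrees with $r$ on $\HH^W$, which contains the axis of $c$. We conclude that $g^{-1}$ halves $c$.
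\end{proof}

\section{Density for non-arithmetic lattices}\label{s:nonarith}

\subsection{Elements that cannot be halved}
We write $h^+$ and $h^-$ for the attracting and repelling points of a loxodromic element $h$. Recall that two loxodromic elements of a discrete group cannot have exactly one fixed point in common. The next lemma is a geometric form of the limit argument in \cite[\S3.1]{Bo}.

\begin{Lem}\label{l:nohalf}
Let $\Gamma'$ be a discrete group of isometries of $\HH^n$. Let $h,b\in\Gamma'$, with $h$ loxodromic and $\xi=b^{-1}h^-$ different from both $h^+$ and $h^-$. Put $c_m=h^{2m}b$. Then $c_m$ is loxodromic for large $m$, with $c_m^+\to h^+$ and $c_m^-\to\xi$. For all large $m$, no element of $\Gamma'$ halves $c_m$.
\end{Lem}

\begin{proof}
On the boundary sphere, $c_m$ tends to the constant $h^+$, locally uniformly away from $\xi$. Likewise $c_m^{-1}$ tends to $\xi$ away from $h^+$. Since $\xi\neq h^+$, the first assertion follows. As $bh^+\neq h^-$, the same reasoning applies to $h^{-m}c_mh^m=h^mbh^m$, and shows that
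\begin{equation}\label{eq:limits}
h^{-m}c_m^+\to h^+,\qquad h^{-m}c_m^-\to h^-.
\end{equation}

Fix a point $o$ on the axis of $h$, and let $o_m$ be the nearest point to it on the axis of $c_m$. The distances $d(o_m,o)$ are bounded, and hence so are the distances $d(c_mo_m,h^{2m}o)=d(bo_m,o)$.

Suppose that $g_m\in\Gamma'$ halves $c_m$, for infinitely many $m$. Then $g_mo_m$ is the midpoint of $[o_m,c_mo_m]$, while $h^mo$ is the midpoint of $[o,h^{2m}o]$. By convexity of the distance, these midpoints stay a bounded distance apart. Thus the elements $h^{-m}g_m$ of $\Gamma'$ move $o$ by a bounded amount. Along a subsequence they all equal some $s\in\Gamma'$. Since $g_m$ fixes $c_m^\pm$, we have $s\,c_m^\pm=h^{-m}c_m^\pm$, and \eqref{eq:limits} gives $sh^+=h^+$ and $s\xi=h^-$. The fixed points of $s^{-1}hs$ are therefore $h^+$ and $\xi$. This element shares exactly one fixed point with $h$, a contradiction.
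\end{proof}

\subsection{Avoiding the closed subspaces}

\begin{Lem}\label{l:finite}
Suppose that $\Gamma$ is not arithmetic, and let $h\in\Gamma$ be loxodromic. Then only finitely many members of $\mathcal U$ contain $h^+$.
\end{Lem}

\begin{proof}
Fix a unit ball centered on the axis of $h$. If $U\in\mathcal U$ contains $h^+$, then $\HH^U$ contains a ray asymptotic to this axis. Hence $h^{-j}\HH^U$ meets the ball for all large $j$. By local finiteness, some positive power of $h$ preserves $U$. It follows that $\HH^U$ itself meets the ball, and local finiteness gives the result.
\end{proof}

A cusp or a pure translation gives many subgroups to which Proposition~\ref{p:dichotomy} applies. We use the fact that an element $u\in G$ lies in $G_W$ as soon as $W$ contains the image of $\bar u-I$.

\begin{Lem}\label{l:subgroup}
Suppose that $\Gamma$ is non-uniform or contains a pure translation. Then there is a Lorentzian subspace $W$ of dimension four such that $\Gamma\cap G_W$ is non-elementary. If $\Gamma$ is not arithmetic, then $W$ can be taken to be generic.
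\end{Lem}

\begin{proof}
Suppose first that $u\in\Gamma$ is a pure translation. The image of $\bar u-I$ is the plane $P$ spanned by $u^+$ and $u^-$. The orbit $\Gamma u^+$ is dense in the boundary sphere, so there is $g\in\Gamma$ with $gu^+\notin\{u^+,u^-\}$. Let $W$ be any four-dimensional subspace containing $P+gP$. It is Lorentzian, and $G_W$ contains the non-elementary group generated by $u$ and $gug^{-1}$. If $\Gamma$ is not arithmetic, then by Lemma~\ref{l:finite} we may also ask that $gu^+$ lie in no member of $\mathcal U$ that contains $u^+$. Then $W$ is generic.

Suppose next that $\Gamma$ is non-uniform, and let $\eta,\eta'$ be distinct cusps. The unipotent isometries fixing $\eta$ are the translations of a horosphere. They are parametrized by the vectors $v$ of the Euclidean space $E=(\eta+\eta')^\perp$, and for $v\neq0$ the image of $\bar u_v-I$ is $\eta+\R v$. Those $v$ that come from $\Gamma$ form a lattice in $E$. Choose a non-zero $v$ in this lattice, and in the same way a non-zero $v'$ for $\eta'$. Let $W$ be any four-dimensional subspace containing $\eta,\eta',v,v'$. It is Lorentzian, and $\Gamma\cap G_W$ contains two parabolic elements with distinct fixed points.

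If $\Gamma$ is not arithmetic, then by local finiteness only finitely many $U\in\mathcal U$ contain both $\eta$ and $\eta'$. Each of these meets $E$ in a proper subspace, and finitely many proper subspaces cannot cover a lattice. Choosing $v$ outside all of them makes $W$ generic.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:dense})]
By the theorem of Margulis, $\Comm(\Gamma)$ is discrete. It suffices to find $h,b\in\Gamma$ as in Lemma~\ref{l:nohalf} such that, for all large $m$, the element $c_m=h^{2m}b$ lies in $G_{W_m}$ for some generic Lorentzian subspace $W_m$ of dimension four. Indeed, Lemma~\ref{l:nohalf} with $\Gamma'=\Comm(\Gamma)$ then rules out the second alternative of Proposition~\ref{p:dichotomy}, and so $Z_{c_m}$ is dense. This set lies in $T(\Gamma)-T(\Gamma)$, because $-1\in\Gamma$.

If $\Gamma$ is non-uniform or contains a pure translation, take the generic subspace $W$ of Lemma~\ref{l:subgroup}. The non-elementary group $\Gamma\cap G_W$ contains suitable $h$ and $b$, and we let $W_m=W$.

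Now let $n=4$. Take any loxodromic $h\in\Gamma$. By Lemma~\ref{l:finite} and the density of $\Gamma h^-$, there is $b\in\Gamma$ such that $\xi=b^{-1}h^-$ differs from $h^\pm$, and such that no member of $\mathcal U$ contains both $h^+$ and $\xi$. For large $m$ the element $c_m$ is loxodromic. Its rotational part lies in $\SO(3)$, and so fixes a spacelike unit vector. Let $W_m$ be the orthogonal complement of this vector; then $c_m\in G_{W_m}$.

Suppose that $W_m$ lies in some $U_m\in\mathcal U$ for infinitely many $m$. Then $\HH^{U_m}$ contains the axis of $c_m$, and these axes converge to the geodesic from $\xi$ to $h^+$. By local finiteness, infinitely many of the $U_m$ are one and the same subspace. That subspace contains $h^+$ and $\xi$, contrary to the choice of $b$. Hence $W_m$ is generic for all large $m$.
\end{proof}

\section{Gaps for arithmetic lattices}\label{s:arith}

In this section, $k$ and $\mathbf G$ are as in Section~\ref{ss:arith} whenever $\Gamma$ is arithmetic.

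\subsection{Bounding the conjugates}
The gap comes from the norm argument of \cite{LS}; see also \cite{Bo}. It does not require \eqref{eq:H}.

\begin{Lem}\label{l:norm}
Suppose that $\Gamma$ is arithmetic and that $T(\Gamma)\subset k$. Then distinct elements of $T(\Gamma)$ differ by at least $2^{\,2-(n+1)D}$, where $D=[k:\Q]$.
\end{Lem}

\begin{proof}
Let $\gamma\in\Gamma$. A power of $\Ad\gamma$ lies in $\mathbf G(\mathcal O_k)$, so the eigenvalues of $\Ad\gamma$ are algebraic units. Let $\sigma$ be an automorphism of $\overline\Q$ that is not the identity on $k$. Since $\mathbf G$ is compact at the corresponding place, $\sigma$ sends these eigenvalues to the unit circle.

The root lattice has finite index in the weight lattice. Hence each eigenvalue of left multiplication by $\gamma$ on $C^+$ has a positive power that is a product of eigenvalues of $\Ad\gamma^{\pm1}$. It is thus also a unit that $\sigma$ sends to the unit circle. By \eqref{eq:reg}, the number $2^{n-1}t(\gamma)$ is a sum of $2^n$ such units.

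Now let $t_1\neq t_2$ be traces, and put $s=2^{n-1}(t_1-t_2)$. This is a non-zero element of $\mathcal O_k$, whose other $D-1$ conjugates have absolute value at most $2^{n+1}$. Therefore
\[
1\le|N_{k/\Q}(s)|\le 2^{n-1}\,|t_1-t_2|\cdot2^{(n+1)(D-1)},
\]
as claimed.
\end{proof}

\subsection{Rationality of the traces}
For the converse, we test the traces of $\Gamma$ against a Fuchsian or Kleinian sublattice.

\begin{Lem}\label{l:sublattice}
Suppose that $\Gamma$ is arithmetic and satisfies \eqref{eq:H}. Then there is a Lorentzian subspace $W$, of dimension three or four, such that $\Delta=\Gamma\cap G_W$ is a lattice in $G_W=\SL_2(\F)$. Every element of the invariant trace field $K$ of $\Delta$ has its real part in $k$.
\end{Lem}

\begin{proof}
There is a Lorentzian subspace $W_0$ of dimension four such that $\Delta_0=\Gamma\cap G_{W_0}$ is non-elementary. If $n=4$, any Lorentzian hyperplane defined over $k$ will do, by the theorem of Borel and Harish-Chandra. In the other cases we use Lemma~\ref{l:subgroup}.

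Let $\mathbf H$ be the identity component of the Zariski closure of $\Ad\Delta_0\subset\mathbf G(k)$. It is defined over $k$. Its real Lie algebra $\mathfrak h$ is a real subalgebra of $\mathfrak{so}(W_0)=\mathfrak{sl}_2(\C)$ that is neither solvable nor compact. Hence $\mathfrak h$ is either all of $\mathfrak{sl}_2(\C)$ or a conjugate of $\mathfrak{sl}_2(\R)$. That is, $\mathfrak h=\mathfrak{so}(W)$ for a Lorentzian subspace $W\subset W_0$ of dimension four or three. The group $\mathbf H(\mathcal O_k)$ is a lattice in $\mathbf H(\R)$, and the center of $G$ is finite. It follows that $\Delta$ is a lattice in $G_W$.

The group $\Ad\Delta$ preserves the $k$-form $\mathfrak h_k$ of $\mathfrak h$. For $x\in\Delta$, the trace over $\F$ of $\Ad x$ on $\mathfrak h=\mathfrak{sl}_2(\F)$ is $(\tr x)^2-1$. If $\F=\R$, this shows that $K\subset k$.

If $\F=\C$, let $k'$ be the algebra of those $k$-linear endomorphisms of $\mathfrak h_k$ that commute with $\operatorname{ad}\mathfrak h_k$. Then $k'\otimes_k\R$ is the algebra $\C$ of scalars of $\mathfrak{sl}_2(\C)$. Thus $k'=k(\sqrt{-d}\,)\subset\C$ for some positive $d\in k$, and $\mathfrak h_k$ is a $k'$-form of the complex Lie algebra $\mathfrak{sl}_2(\C)$. Hence $K\subset k'$, and the real parts of the elements of $k'$ lie in $k$.
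\end{proof}

\begin{Prop}\label{p:rational}
Suppose that $\Gamma$ is arithmetic and satisfies \eqref{eq:H}. If $T(\Gamma)-T(\Gamma)$ is not dense in $\R$, then $T(\Gamma)\subset k$.
\end{Prop}

\begin{proof}
Take $W$, $\Delta$ and $K$ from Lemma~\ref{l:sublattice}, and let $B$ be the quaternion algebra of $\Delta$. Fix $g\in\Gamma$, and put $P=\pi(g)\in M_2(\F)$. We will show that $P\in B$. This suffices, for then $\tr P\in K$, and so $t(g)=\re\tr P\in k$.

For $x,y\in\Delta$, equations \eqref{eq:ident} and \eqref{eq:proj} give
\[
\re\tr\big(y\,(x+P)\big)=t(yx)-t(-yg)\in T(\Gamma)-T(\Gamma)\,.
\]
By Lemma~\ref{l:sl2}, each of the matrices $x+P$ is therefore either singular or a scalar multiple of an element of $B$.

Suppose that $P\notin B$. Since $M_2(\F)=B\otimes_K\F$, there is a $K$-linear map $\varphi:\F\to K$ with $\varphi(1)=0$ such that $P_1=(\mathrm{id}\otimes\varphi)(P)$ is not zero. Let $x\in\Delta^{(2)}\subset B$, and suppose that $x+P=s\beta$ with $s\in\F$ and $\beta\in B$. Applying $\mathrm{id}\otimes\varphi$ gives $P_1=\varphi(s)\beta$, and hence $x+P\in\F P_1$. Thus every $x\in\Delta^{(2)}$ either lies on the affine line $-P+\F P_1$, or satisfies
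\[
0=\det(x+P)=1+\det P+\tr(x\operatorname{adj}P)\,.
\]
This equation does not hold identically on $\SL_2(\F)$: comparing $x$ with $-x$ would give $\operatorname{adj}P=0$, and then $1=0$. So $\Delta^{(2)}$ lies in the union of two proper subvarieties of $\SL_2$. This contradicts the Zariski density of lattices.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:gap})]
Lemma~\ref{l:norm} shows that (1) implies (2), with the stated bound. Clearly (2) implies (3). If (3) holds, then $\Gamma$ is arithmetic by Theorem~\ref{t:dense}, and Proposition~\ref{p:rational} gives (1).
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{c:four})]
If $\Gamma^{(2)}$ has a trace gap, then it is arithmetic by Theorem~\ref{t:gap}, and hence so is $\Gamma$.

Conversely, let $\Gamma$ be arithmetic. Since $n=4$ is even, $(V,q)$ has a $k$-form $V_k$ that is preserved by $\Gamma$. Let $C^+_k\subset C^+$ be its even Clifford algebra. Each $\gamma\in\Gamma$ acts on $V_k$ as a product of reflections in vectors $v_1,\dots,v_{2j}\in V_k$. Thus $\gamma=s\,v_1\cdots v_{2j}$ for a real number $s$ with $s^2\,q(v_1)\cdots q(v_{2j})=1$. In particular $s^2\in k$, and so $\gamma^2\in C^+_k$. It follows that $\Gamma^{(2)}\subset C^+_k$, and hence that $T(\Gamma^{(2)})\subset k$. Lemma~\ref{l:norm} now gives the gap.
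\end{proof}

\begin{Rmk}
The proof of Theorem~\ref{t:dense} uses \eqref{eq:H} only to supply loxodromic elements that rotate at most one plane. For $n\ge5$, a typical loxodromic element $c$ rotates two planes or more, and we then have no subgroup generated by unipotents that leaves the function $f$ of Proposition~\ref{p:dichotomy} invariant. We do not know whether Theorem~\ref{t:gap} holds without \eqref{eq:H}.
\end{Rmk}

\end{document}
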